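\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Aut}{Aut}
\newcommand\cI{\mathcal{I}}
\newcommand\cS{\mathcal{S}}
\newcommand\cY{\mathcal{Y}}

\begin{document}

\title{Counting shelves and Yang--Baxter solutions of order $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set-theoretic solution of the Yang--Baxter equation on $[n]$ is a map $r:[n]^2\to[n]^2$ obeying the braid relation. Special cases are the self-distributive operations, or shelves, and among these the racks. Ashford and Riordan proved that there are $2^{(1/4+o(1))n^2}$ racks of order $n$. We drop every invertibility assumption and obtain asymptotic formulae: the number of shelves ($d=1$) and the number of all solutions ($d=2$) on $[n]$ are asymptotic to $\sum_t\binom nt t^{1+dn(n-t)}$, with an exponentially small relative error. Dividing by $n!$ gives the number of isomorphism classes. We also determine the structure of almost every shelf and almost every solution.
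\end{abstract}

\section{Introduction}

A \emph{shelf} is a non-empty set $X$ with a binary operation satisfying
\[ (x\cdot y)\cdot z=(x\cdot z)\cdot(y\cdot z). \]
It is a \emph{rack} if every map $x\mapsto x\cdot y$ is a bijection. A \emph{set-theoretic solution of the Yang--Baxter equation}, or just a \emph{solution}, is a map $r:X^2\to X^2$ such that
\[ r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23} \]
on $X^3$, where $r_{12}=r\times\mathrm{id}$ and $r_{23}=\mathrm{id}\times r$. We do not assume that $r$ is bijective or non-degenerate. Writing
\[ r(x,y)=(y\circ x,\;x\cdot y), \]
we regard a solution as a pair of operations. Shelves are exactly the solutions in which $y\circ x=y$ for all $x,y$.

The problem of describing the solutions was raised by Drinfeld \cite{Dr}. Shelves arise in knot theory, in the study of braid groups and in set theory; see Dehornoy's survey \cite{De}.

A group with the operation $x\cdot y=y^{-1}xy$ is a rack, and any two commuting maps $f,g:X\to X$ give a solution $r(x,y)=(g(y),f(x))$. Here is a much larger family. Let $B\subseteq X$, and let $0$ denote some element of $B$. An operation is \emph{collapsing with base $(B,0)$} if
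\[ x\cdot y\in B\quad(x,y\in X)\qquad\text{and}\qquad u\cdot z=0\quad(u\in B,\ z\in X). \]
Every such operation is a shelf. Two collapsing operations with a \emph{common} base form a solution, as both sides of the braid relation are then constantly $(0,0,0)$. We call this a \emph{collapsing solution}. Counted together with their bases, the collapsing shelves and solutions on $[n]$ number $F_1(n)$ and $F_2(n)$ respectively, where
\[ F_d(n):=\sum_{t=1}^n\binom nt\,t^{1+dn(n-t)}=\left((1+o(1))\frac{n}{e\ln n}\right)^{dn^2}. \]

Write $\cY_n$ and $\cS_n$ for the sets of all solutions and all shelves on $[n]$, and $\cY_n'$ and $\cS_n'$ for the corresponding sets of isomorphism classes.

For small orders there are computer enumerations of racks \cite{VY}, connected shelves \cite{EFG}, non-degenerate solutions \cite{AMV} and arbitrary solutions \cite{Mi}. The asymptotic study of racks was begun by Blackburn \cite{Bl}, whose lower bound $2^{(1/4+o(1))n^2}$ was matched by Ashford and Riordan \cite{AR}. Saki and Faghihi \cite{SF} have recently shown that in almost every rack all orbits have size at most two. These arguments depend on the translations being permutations, and we know of no earlier asymptotic count of shelves or of unrestricted solutions.

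The closest analogue of our results concerns the associative law. Kleitman, Rothschild and Spencer \cite{KRS} stated that in almost every finite semigroup all products of three elements are equal, and collapsing operations are a one-sided version of their construction. Their argument is regarded as incomplete (see \cite{DFM}), and we make no use of it.

Our main results are as follows.

\begin{theorem}\label{thmY}
As $n\to\infty$,
\[ |\cY_n|=\bigl(1+e^{-(1+o(1))n}\bigr)F_2(n)\quad\text{and}\quad|\cY_n'|=\bigl(1+e^{-(1+o(1))n}\bigr)\frac{F_2(n)}{n!}. \]
In both $\cY_n$ and $\cY_n'$, the proportion of solutions that are not collapsing is $e^{-(1+o(1))n}$.
\end{theorem}

\begin{theorem}\label{thmS}
There is a constant $c>0$ such that
\[ |\cS_n|=\bigl(1+O(n^{-cn})\bigr)F_1(n)\quad\text{and}\quad|\cS_n'|=\bigl(1+O(n^{-cn})\bigr)\frac{F_1(n)}{n!}. \]
For large $n$, in both $\cS_n$ and $\cS_n'$, the proportion of shelves that are not collapsing lies between $n^{-3n}$ and $n^{-cn}$.
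\end{theorem}

Shelves are a vanishingly small fraction of all solutions, so the first theorem does not contain the second. Both will follow from one statement about multiplication tables, given in the next section.

\section{Solutions as multiplication tables}

We start with the usual form of the braid relation in coordinates.

\begin{proposition}
The map $r(x,y)=(y\circ x,x\cdot y)$ is a solution if and only if, for all $x,y,z$,
\begin{align}
(x\cdot y)\cdot z&=(x\cdot(z\circ y))\cdot(y\cdot z),\label{yb1}\\
(x\circ y)\circ z&=(x\circ(z\cdot y))\circ(y\circ z),\label{yb2}\\
(y\circ x)\cdot(z\circ(x\cdot y))&=(y\cdot z)\circ(x\cdot(z\circ y)).\label{yb3}
\end{align}
\end{proposition}
\begin{proof}
Apply both sides of the braid relation to $(x,y,z)$. The third coordinates give \eqref{yb1}, the second give \eqref{yb3}, and the first give \eqref{yb2} with $x$ and $z$ exchanged.
\end{proof}

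This set of identities is symmetric in the two operations. We will not need \eqref{yb3} until Section~\ref{final}.

\begin{definition}
A \emph{$1$-system} is a shelf on $[n]$. A \emph{$2$-system} is a pair of operations on $[n]$ satisfying \eqref{yb1} and \eqref{yb2}.
\end{definition}

Fix $d\in\{1,2\}$; from now on a \emph{system} is a $d$-system. It consists of $d$ \emph{tables}. When one table is under discussion we write its operation as $xy$, and call $xy$ the \emph{entry} of the \emph{cell} $(x,y)$, which lies in row $x$ and column $y$. A \emph{line} is a row or column of one of the tables. If $d=2$ we denote the other operation by $*$, and put a star on any object associated with it. If $d=1$ we simply set $z*y=z$. In both cases every table satisfies
\begin{equation}\label{law}
(xy)z=\bigl(x(z*y)\bigr)(yz).
\end{equation}

Throughout, $n$ is large, $L=\ln n$, and all asymptotic estimates are uniform over systems. Define the real number $\tau$ by $\tau\ln\tau=n-\tau$, so that $\tau\sim n/L$, and put
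\[ \Phi:=\tau^{n(n-\tau)}=\bigl((1+o(1))n/(eL)\bigr)^{n^2},\qquad \pi(b):=\ln\tau+\frac{b-\tau}{\tau}. \]
Concavity of the logarithm and direct expansion give
\begin{equation}\label{tangent}
\ln b\le\pi(b)\quad(b>0),\qquad n(n-b)\pi(b)=\ln\Phi-\frac{n(b-\tau)^2}{\tau}.
\end{equation}
Call $b$ \emph{central} if $|b-\tau|\le\sqrt n$. There are $b^{n(n-b)}$ collapsing operations with a given base of size $b$. By \eqref{tangent}, this number is always at most $\Phi$, and it is at most $n^{-(1-o(1))n}\Phi$ unless $b$ is central. If $b=\tau+O(1)$ then $\ln b=\pi(b)-O(\tau^{-2})$, so the number is $e^{-O(L^2)}\Phi$.

We call a quantity \emph{negligible} if it is at most $n^{-\Omega(n)}\Phi^d$. Most of the paper is devoted to the following result.

\begin{theorem}\label{thmsys}
The number of systems in which some table is not collapsing is negligible.
\end{theorem}

We will twice use a standard fact about graphs.

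\begin{lemma}\label{indep}
A loopless directed graph with $N$ vertices and all out-degrees at most $j$ has an independent set of size at least $N/(2j+1)$.
\end{lemma}
\begin{proof}
Every subgraph has a vertex with at most $2j$ neighbours, so the graph can be coloured greedily with $2j+1$ colours.
\end{proof}

\section{Outline of the proof}

We follow the general plan of Ashford and Riordan \cite{AR}: record a small amount of information about an unknown structure, and then count its completions. Their orbits and components are not available here, and we use the following trade-off instead.

If $u=xy$, then \eqref{law} normally expresses row $u$ in terms of other rows. Suppose that about $\tau$ values occur in a table. Allowing one more value in every cell multiplies the number of tables by about $e^{n^2/\tau}=n^{(1+o(1))n}$, while losing the freedom to choose one row divides it by about the same amount. To separate collapsing tables from their nearest competitors, we must therefore estimate a logarithm of order $n^2L$ to within $o(nL)$.

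In Section~\ref{tamesec} we use crude counts to restrict to systems in which almost all entries come from a set of size $o(n)$. In Section~\ref{infosec} we define, for each table, a set $B$ of widely occurring values. We also define a parameter $m$ that measures three kinds of irregularity: disagreement between the rows indexed by $B$, values that do not occur widely, and repetitive lines. The rows indexed by $B$ can be recovered from the other rows together with $o((m+1)nL)$ bits of information.

In Section~\ref{freesec} we show that each kind of irregularity saves a factor $e^{\Omega(mnL)}$ in the count of the other rows, and then treat the case $m=0$. The main tool is that for suitable $z$ we can compute $(xy)z$ \emph{before} revealing $xy$. Section~\ref{final} deals with \eqref{yb3} and with isomorphisms.

\section{Tame systems}\label{tamesec}

Set
\[ \epsilon:=1/100,\qquad h:=nL^{-9/10}. \]
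A cell $(x,y)$ is \emph{trivial} if its entry is $x$ or $y$. The \emph{mode} of a line is its most frequent entry (the least such, in the event of a tie). The \emph{weight} of a line is the number of its cells that are trivial or contain its mode. A line is \emph{heavy} if its weight is at least $\epsilon n$. Thus a line that is not heavy has fewer than $\epsilon n$ trivial cells, and contains each value fewer than $\epsilon n$ times.

Let $S$ be the set of $y$ such that, in some table, $yz=z$ for at least $\epsilon n$ values of $z$. For each table define
\[ U:=\{xy : x\in[n],\ y\notin S,\ xy\notin\{x,y\}\}, \]
and let $V$ be the union of the sets $U$ over the $d$ tables. We will often use the fact that
\begin{equation}\label{inU}
xy\in U\cup\{x,y\}\quad\text{whenever }y\notin S.
\end{equation}
A set of values \emph{fills} those cells whose entries belong to it.

\begin{definition}
A system is \emph{tame} if the following conditions hold.
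\begin{enumerate}
\item[(a)] The total weight of all lines is at most $hn$.
\item[(b)] In each table, $|U|\le h$.
\item[(c)] In each table, $(xy)z=z$ for at most $\epsilon^2n^3$ triples $(x,y,z)$.
\item[(d)] In each table, any set filling at least $9n^2/10$ cells has more than $hL^{-2/5}$ elements.
\end{enumerate}
\end{definition}

If (a) holds then there are at most $h/\epsilon$ heavy lines, so $|S|\le h/\epsilon$. By \eqref{inU}, each set $U$ then fills all but $O(hn)$ cells of its table.

\begin{proposition}\label{tame}
The number of systems that are not tame is negligible.
\end{proposition}
\begin{proof}
We have $\Phi^d=2^{-O(n^2)}n^{dn^2}L^{-dn^2}$ and $n^{hn}=\exp(n^2L^{1/10})$. Hence any quantity of the form
\begin{equation}\label{crude}
2^{O(n^2)}\,n^{dn^2-\Omega(hn)}
\end{equation}
is negligible. We split the systems according to the first condition that fails.

(a) Either the rows or the columns have total weight at least $hn/2$. Record the modes of these lines, and record for each cell $(x,y)$ whether its entry is $x$, $y$, the relevant mode, or something else. This determines at least $hn/2$ entries, giving the bound \eqref{crude}.

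(b) For each $u\in U$ fix $x_u,y_u\ne u$ with $y_u\notin S$ and $x_uy_u=u$. There are at least $hn/2$ cells $(u,z)$ with $u\in U$ and $y_uz\ne z$. For such a cell, the formula
\begin{equation}\label{derive}
uz=\bigl(x_u(z*y_u)\bigr)(y_uz)
\end{equation}
computes the entry by reading at most four cells: one in the other table if $d=2$, one in row $x_u$, one in row $y_u$, and one in column $y_uz$. None of these is the cell $(u,z)$ itself. By Lemma~\ref{indep}, there is a set $D$ of at least $hn/18$ cells whose entries are computed without reading any cell of $D$. Recording $D$, the pairs $(x_u,y_u)$ and the entries outside $D$ gives \eqref{crude}.

(c) We first find a function $H:V^2\to[n]$ and at least $\epsilon^2n^2/3$ disjoint ordered pairs of cells, each with a label $z$, such that $H(v,w)=z$ whenever the entries $v,w$ of a pair labelled $z$ lie in $V$.

If $d=2$, fix $x$ such that $(xy)z=z$ for at least $\epsilon^2n^2$ pairs $(y,z)$, and put $H(v,w)=(xv)w$. For each such $(y,z)$, pair the cell $(z,y)$ of the other table with the cell $(y,z)$ of this one. If $d=1$, put $H(v,w)=vw$. By averaging, there is a family of $\lfloor n/2\rfloor$ disjoint ordered pairs $(x,y)$ that accounts for at least $\epsilon^2n^2/3$ triples with $(xy)z=z$. For each such triple, pair the cells $(x,z)$ and $(y,z)$. In both cases \eqref{law} gives the required property.

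Discard the $O(hn)$ pairs with an entry outside $V$. As $|V|\le2h$, at most $4h^2/n$ labels $z$ have $|H^{-1}(z)|>n$; discard the at most $4h^2$ pairs with these labels too. There are $2^{O(n^2)}$ choices for $V$, $H$ and the remaining labelled pairs, since $h^2L=o(n^2)$. Each of these $\Omega(n^2)$ pairs can be filled in at most $n$ ways rather than $n^2$, so again we obtain \eqref{crude}.

(d) Record the offending set, which has size at most $nL^{-13/10}$, and the cells that it fills. If $d=2$, record also $U^*$, which has size at most $nL^{-9/10}$, and the $(1-o(1))n^2$ cells that it fills in the other table. Since $(9/10)(13/10)=1.17$, the number of systems is at most
\[ 2^{O(n^2)}n^{dn^2}L^{-(1.17+0.9(d-1)-o(1))n^2}\le L^{-0.06n^2}\Phi^d. \qedhere \]
\end{proof}

\section{The information in a tame system}\label{infosec}

All systems in this section and the next are tame.

\subsection{Measuring irregularity}

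Let $E_0$ be the set of $v$ such that, in some table, either column $v$ is heavy, or row $v$ is heavy and $v\notin U$. Put
\[ E:=E_0\cup S,\qquad T:=E\cup V, \]
so $|T|=O(h)$ by (a) and (b). For a given table and $u\in U$, let
\[ Y_u:=\{y\notin T: xy=u\text{ for some }x\notin T\}, \]
and define
\[ B:=\{u\in U:|Y_u|\ge\epsilon n\},\qquad K:=U\setminus B,\qquad b:=|B|. \]
A cell $(x,y)$ is \emph{free} if $x\notin B$. The \emph{core} of the table consists of the cells $(u,z)$ with $u\in B$ and $z\in T$.

For each $z$, let $c_z$ be a most frequent value of $uz$ for $u\in B$, and let $k_z$ be the number of $u\in B$ with $uz\ne c_z$. (If $B=\emptyset$ then $c_z$ is arbitrary.) Let $k$ be the maximum of $k_z$ over all tables and all $z\notin E$, and let $\kappa$ be the sum of $|K|$ over all tables. The \emph{irregularity} of the system is
\[ m:=\max\{k,\ \kappa,\ |E_0|/10\}. \]

The set $S$ does not appear in this definition, but its size is still controlled by $m$.

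\begin{lemma}\label{Esmall}
We have $|E|=O(mL^{2/5})$. In particular, $E=\emptyset$ if $m=0$.
\end{lemma}
\begin{proof}
If $y\in S\setminus E_0$, then $y\in U$ for the table responsible for $y$ being in $S$, since row $y$ of that table is heavy. As $|E_0|+\kappa\le11m$, it suffices to fix a table and bound the set $S'$ of those $u\in B$ with $uz=z$ for at least $\epsilon n$ values of $z$.

Say that $u\in B$ \emph{conforms} if $uz\ne c_z$ for fewer than $\epsilon n/5$ values $z\notin E$. At most $5k/\epsilon$ elements of $B$ fail to conform, so we may assume that some element of $S'$ conforms. Two conforming rows differ in at most $2\epsilon n/5+|E|\le\epsilon n/2$ places. Hence every conforming $u$ satisfies $uz=z$ for at least $\epsilon n/2$ values of $z$. By (c), the conforming elements fill at most $2\epsilon n^2$ cells.

The other elements of $U$ therefore fill at least $9n^2/10$ cells. By (d), $\kappa+5k/\epsilon>hL^{-2/5}$, and so $|S'|\le h=O(mL^{2/5})$.
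\end{proof}

\subsection{The information $\cI$}

\begin{definition}
The \emph{information} $\cI$ of a tame system consists of the sets $S$ and $E_0$ and, for each table, the sets $B$ and $K$, the sets $Y_u$ for $u\in K$, and the entries of the core.
\end{definition}

Note that $\cI$ determines $E$, $T$ and each set $U$.

\begin{lemma}\label{infocount}
Among systems of irregularity $m$, there are $\exp\bigl(O((m+1)nL^{1/2})\bigr)$ possibilities for $\cI$.
\end{lemma}
\begin{proof}
There are $2^{O((m+1)n)}$ choices for the sets. A column of the core indexed by $E$ can be filled in at most $n^h$ ways, and $|E|hL=O(mnL^{1/2})$ by Lemma~\ref{Esmall}. Any other column $z$ of the core is given by $c_z$ and at most $k$ exceptional cells with their entries. These columns contribute a factor $\exp(O((k+1)hL))$, and $hL=nL^{1/10}$.
\end{proof}

Once $\cI$ and the free entries in the columns indexed by $T$ are known, these columns are known completely. The next two lemmas say what can be deduced from them.

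\begin{lemma}\label{recon}
In each table, the rows indexed by $B$ are determined by $\cI$ together with the columns indexed by $T$ and the rows not indexed by $T$ in all tables. In particular, $\cI$ and the entries of the free cells determine the system.
\end{lemma}
\begin{proof}
Let $u\in B$ and $z\notin T$. Column $z$ is not heavy and $z\notin S$, so $yz\notin U$ for fewer than $\epsilon n$ values of $y$. As $|Y_u|\ge\epsilon n$, there are $x,y\notin T$ with $xy=u$ and $yz\in U$, and we can find them by inspecting the known rows. Now $uz=(x(z*y))(yz)$. The right-hand side uses only rows indexed by $x,y,z\notin T$ and the column indexed by $yz\in T$.
\end{proof}

By (a), we can fix an element $z_0\notin T$ such that the $2d$ lines indexed by $z_0$ have total weight at most $2h$.

\begin{lemma}\label{witness}
Fix a table and $z\notin E$. One can specify at most four lines, including column $z$ of this table, with the following property. From $\cI$, the columns indexed by $T$ and the free entries in these lines, we can compute $(xy)z$ for all $x\notin B$ and all but at most $3\epsilon n$ values $y\notin T$.

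If $z=z_0$, then lines indexed by $z_0$ suffice, and at most $2h$ values $y\notin T$ are excluded.
\end{lemma}
\begin{proof}
Let $x\notin B$ and $y\notin T$. The entry $yz$ is known. By \eqref{law}, we can compute $(xy)z$ provided that
\begin{enumerate}
\item[(i)] $yz\in U$;
\item[(ii)] $z*y\in T\cup\{z\}$;
\item[(iii)] $z*y$ is known.
\end{enumerate}
By \eqref{inU}, (i) fails only if the cell $(y,z)$ is trivial, and (ii) fails only if $d=2$ and $z*y=y$. As $z\notin E$, each fails for fewer than $\epsilon n$ values of $y$. If $z=z_0$ there are at most $2h$ such failures in all.

Condition (iii) is automatic if $d=1$, so let $d=2$. If $z\notin B^*$, as is the case for $z_0$, we take row $z$ of the other table as one of our lines. If $z\in B^*$, choose $x_0,y_0\notin T$ with $x_0*y_0=z$. We take rows $x_0$ and $y_0$ of the other table and column $y_0$ of this one. Applying \eqref{law} to the other table gives
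\[ z*y=\bigl(x_0*(yy_0)\bigr)*(y_0*y), \]
which we can evaluate whenever $y_0*y\in U^*$. Since $y_0\notin T$, row $y_0$ of the other table is not heavy, so this excludes fewer than $\epsilon n$ further values of $y$.
\end{proof}

\section{Revealing the free cells}\label{freesec}

\subsection{Lists and allowances}

We describe a system by giving some \emph{advice}, which includes $m$ and $\cI$, and then revealing the entries of the free cells in steps. A step reveals one cell, or occasionally a pair of cells. The advice and the previous steps must determine which cells come next, and a \emph{list} of possibilities that contains the true one.

The \emph{excess} of a step is the logarithm of the size of its list, minus $\pi(b)$ for each cell revealed, where $b$ refers to the table containing that cell.

\begin{lemma}\label{guess}
For fixed advice, at most $e^{\xi}\Phi^d$ systems have total excess at most $\xi$.
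\end{lemma}
\begin{proof}
A table has $n(n-b)$ free cells. By \eqref{tangent}, for each system in question the product of the list sizes is at most $e^\xi\Phi^d$. If we choose from each list uniformly at random, we therefore obtain the free entries of this system with probability at least $e^{-\xi}\Phi^{-d}$. By Lemma~\ref{recon}, these events are disjoint for different systems.
\end{proof}

For a single cell we have the following bounds, using \eqref{tangent} and $\pi(b)\ge\ln\tau-1$:
\begin{equation}\label{excess}
\text{excess}\le\begin{cases}
j/\tau&\text{if the list has size at most }b+j\ (j\in\mathbb R),\\
2\ln L&\text{for any list},\\
-(1-o(1))L&\text{if the list has size at most }3.
\end{cases}
\end{equation}
Recall also that $n^2/\tau\sim nL$.

Put $K_{xy}=K$ if $x\in T$ or $y\in T$, and $K_{xy}=\{u\in K:y\in Y_u\}$ otherwise. By the definition of $K$,
\begin{equation}\label{Ksum}
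\sum_{x,y}|K_{xy}|\le(\epsilon+o(1))|K|n^2.
\end{equation}
The \emph{basic list} of a free cell $(x,y)$ is $[n]$ if $y\in S$, and $B\cup\{x,y\}\cup K_{xy}$ otherwise. It is determined by $\cI$ and contains $xy$.

\begin{construction}[The standard description]\label{standard}
Choose for each table a \emph{witness} $z\notin E$; unless we say otherwise, this is $z_0$. Add to the advice $z_0$ and, for each table, its witness $z$, the lines given by Lemma~\ref{witness}, and the entries $uz$ for $u\in B$.

In the first stage, use basic lists to reveal the free cells in the columns indexed by $T$, in the lines indexed by $z_0$, and in the lines given by Lemma~\ref{witness}. The whole of each witness column is then known.

In the second stage, reveal the remaining free cells. Call such a cell $(x,y)$ \emph{filtered} if $b\ge7$, the value $\sigma=(xy)z$ is computed by Lemma~\ref{witness}, and neither $xz$ nor $yz$ equals $c_z$. For a filtered cell use the list
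\[ \{u\in B\cup\{x,y\}:uz=\sigma\}\cup K_{xy}, \]
and for every other cell use the basic list.
\end{construction}

The first of the two sets just displayed has at most $b-k_z/2$ elements. Indeed, if $\sigma=c_z$ it has exactly $b-k_z$ elements. Otherwise it has at most $\min\{k_z,b-k_z\}+2$. This is at most $b-k_z/2$ if $k_z\ge4$, and at most $5\le b-k_z/2$ if $k_z\le3$.

Give each free cell $(x,y)$ a non-negative \emph{allowance}: $2\ln L$ if $y\in S$, $|K_{xy}|/\tau$ if the cell is filtered, and $(|K_{xy}|+2)/\tau$ otherwise. By \eqref{excess}, the excess of a cell is at most its allowance. For a filtered cell it is smaller by at least $k_z/(2\tau)$.

\begin{lemma}\label{allow}
In a table with $b\ge7$, all but at most $(5\epsilon+o(1))n^2$ cells are filtered, and all but $o(n^2)$ if its witness is $z_0$. The total allowance is at most
\[ \bigl(\epsilon m+o(m+1)\bigr)nL \]
if every witness is $z_0$. If one witness differs from $z_0$, this bound increases by $10\epsilon nL$.
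\end{lemma}
\begin{proof}
Only $o(n^2)$ cells are not free or are revealed in the first stage. The value $c_z$ occurs fewer than $\epsilon n$ times in column $z$, and at most $2h$ times if $z=z_0$. The first statement now follows from Lemma~\ref{witness}.

The columns indexed by $S$ have total allowance $O(|S|n\ln L)=o(mnL)$, by Lemma~\ref{Esmall}. The terms $|K_{xy}|/\tau$ sum to at most $(\epsilon+o(1))mnL$, by \eqref{Ksum}. In a table with $b\ge7$, the terms $2/\tau$ are bounded using the first statement. If $b<7$, then (d) applied to $U$ gives
\begin{equation}\label{bsmall}
m\ge|K|>hL^{-2/5}-7,
\end{equation}
so these terms sum to $O(nL)=o(mnL)$.
\end{proof}

In each description below, the advice other than $\cI$ has $\exp(O(hL+(m+1)n))$ possibilities. By Lemma~\ref{infocount}, for a given $m$ the total number of choices of advice is therefore
\begin{equation}\label{advice}
\exp\bigl(O((m+1)nL^{1/2})\bigr).
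\end{equation}

\subsection{Systems with positive irregularity}

\begin{proposition}\label{mpos}
The number of tame systems with $m>0$ is negligible.
\end{proposition}
\begin{proof}
We give each such system a description with total excess at most $-\epsilon mnL$. The result then follows from Lemma~\ref{guess} and \eqref{advice}, on summing over the positive multiples $m$ of $1/10$.

\medskip\noindent\emph{Case 1: $m=k$.} Choose a table and $z\notin E$ with $k_z=k$, and use the standard description with $z$ as the witness of this table. Here $b\ge7$, as otherwise \eqref{bsmall} would give $m>k$. By Lemma~\ref{allow}, and since $m\ge1$, the total excess is at most
\[ \Bigl(\epsilon m+10\epsilon-\frac{(1-5\epsilon)m}{2}+o(m)\Bigr)nL\le-\epsilon mnL. \]

\medskip\noindent\emph{Case 2: $m=\kappa$.} Choose a table with $|K|\ge m/2$. For $u\in K$ fix $x_u,y_u\ne u$ with $y_u\notin S$ and $x_uy_u=u$. By Lemma~\ref{indep}, there is a set $K'\subseteq K$ of size at least $m/10$ such that $x_u,y_u\notin K'$ for all $u\in K'$. Put $T'=T\cup\{z_0\}\cup\{y_u:u\in K'\}$ and
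\[ D=\{(u,z):u\in K',\ z\notin T',\ y_uz\ne z\}. \]
Then $|T'|=O(h)$ and $|D|\ge(1-\epsilon-o(1))mn/10$.

Add $D$ and the pairs $(x_u,y_u)$ to the advice. The cells of $D$ belong to the second stage of the standard description, and we leave them until last. When we reach them, Lemma~\ref{recon} shows that every entry outside $D$ is known. For $(u,z)\in D$, the formula \eqref{derive} reads only the other table, the rows $x_u,y_u\notin K'$, and the column $y_uz$. By \eqref{inU}, $y_uz\in U\cup\{y_u\}\subseteq T'$, so no cell of $D$ is read. Hence each cell of $D$ can be given a list of size one, and the total excess is at most
\[ \Bigl(\epsilon-\frac{1-\epsilon}{10}+o(1)\Bigr)mnL\le-\epsilon mnL. \]

\medskip\noindent\emph{Case 3: $m=|E_0|/10$.} The system has at least $5m$ heavy columns, or at least $5m$ heavy rows consisting of free cells. These lines are pairwise disjoint. Each has at least $\epsilon n-h$ free cells that are trivial or contain its mode. Add the lines, their modes and the positions of these cells to the advice. In the standard description we may now give these cells lists of size at most three. The total excess is at most $(\epsilon-5\epsilon+o(1))mnL\le-\epsilon mnL$.
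\end{proof}

\subsection{Systems with irregularity zero}

\begin{proposition}\label{mzero}
The number of tame systems with $m=0$ in which some table is not collapsing is negligible.
\end{proposition}
\begin{proof}
By Lemma~\ref{Esmall} we have $E=\emptyset$. Thus in each table $U=B$, every entry outside $B$ lies in a trivial cell, no column is heavy, and no row $x\notin B$ is heavy. Moreover, $uz=c_z$ for all $u\in B$ and all $z$, and $b>hL^{-2/5}$ by (d). The total allowance in the standard description is $o(nL)$. By Lemma~\ref{guess} and \eqref{advice}, it suffices to find descriptions with total excess $-\Omega(nL)$.

\medskip\noindent\emph{Case 1: in some table, $z\mapsto c_z$ is not constant.} Given $y$ and $z$, we can choose $x$ such that both $xy$ and $x(z*y)$ lie in $B$, since no column is heavy. Then \eqref{law} gives
\[ c_z=c_{yz}\quad\text{for all }y,z. \]
Every column contains an element of $B$, so $v\mapsto c_v$ is not constant on $B$. Its values on $B$ are known from the core.

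For all but $2h$ values of $y$ we have $z_0y\in B$, and then $c_y=c_{z_0y}$ is known after the first stage. As $c_{xy}=c_y$, we may remove from the second-stage lists in column $y$ all $v\in B$ with $c_v\ne c_y$, and there is at least one such $v$. The list of a filtered cell was either $B$ or a subset of $\{x,y\}$, so it now has size at most $b-1$. This applies to $(1-o(1))n^2$ cells, giving total excess at most $-(1-o(1))nL$.

\medskip\noindent\emph{Case 2: in each table, $z\mapsto c_z$ is constant.} Fix a table that is not collapsing, and call its constant $0$. Taking $u\in B$ and $z$ both different from $0$ shows that $0\in U=B$. Hence there is an entry
\[ a=x_1y_1\notin B, \]
and necessarily $x_1\notin B$. Rows $a$ and $x_1$ are not heavy. If $d=1$, then $az=(x_1z)(y_1z)=0$ for each of the at least $(1-\epsilon)n$ values of $z$ with $x_1z\in B$. This makes row $a$ heavy, a contradiction. So $d=2$.

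We may assume that $y_1\notin B$. Indeed, suppose that $y_1\in B$. Choose $z$ with $az\notin\{0,x_10\}$, and put $p=z*y_1$. By \eqref{law}, $az=(x_1p)0$, so $x_1p\notin B\cup\{x_1\}$. Therefore $x_1p=p\notin B$, and we can replace both $y_1$ and $a$ by $p$.

Add $x_1$ and $y_1$ to the advice. Begin by revealing, with basic lists, the free cells of this table in the columns indexed by $T$. This determines the set
\[ Q:=\{(v,w)\in B^*\times B:(x_1v)w\ne0\}. \]
For any $y,z$, let $P(y,z)$ be the pair consisting of the cell $(z,y)$ of the other table and the cell $(y,z)$ of this one. By \eqref{law}, if the pair of entries $(z*y,yz)$ lies in $B^*\times B$, then it lies in $Q$ exactly when $(x_1y)z\ne0$.

Suppose first that $|Q|\le n$. Each of the conditions $az\ne0$, $z*y_1\in B^*$ and $y_1z\in B$ fails for fewer than $\epsilon n$ values of $z$. So for at least $n/2$ values $z\notin T$, which we add to the advice, the entries of $P(y_1,z)$ form a pair in $Q$. Both cells are free and have not yet been revealed. Reveal these pairs next, with list $Q$; each has excess at most
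\[ L-\pi(b)-\pi(b^*)\le-(1-o(1))L. \]
Then follow the standard description, skipping the cells already revealed. The total excess is at most $-(1/2-o(1))nL$.

Now suppose that $|Q|>n$. Add the set $Y=\{y\notin T:x_1y\in B\}$ to the advice. There are at least $n^2/2$ pairs $P(y,z)$ with $y\in Y$ and $z\notin T$. They are disjoint and consist of unrevealed free cells, and their entries avoid $Q$. Reveal each one using the product of its two basic lists with $Q$ removed. This list has size at most
\[ (b+2)(b^*+2)\Bigl(1-\frac{n}{(h+2)^2}\Bigr). \]
Use basic lists for all other cells. The total excess is at most
\[ \frac{4n^2}{\tau}-\frac{n^3}{2(h+2)^2}=-\Omega(nL^{9/5}). \qedhere \]
\end{proof}

Theorem~\ref{thmsys} follows from Propositions~\ref{tame}, \ref{mpos} and~\ref{mzero}.

\section{Completing the count}\label{final}

\subsection{Some preparatory results}

\begin{lemma}\label{collcount}
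We have $F_d(n)=e^{o(n)}\Phi^d$. For all but a negligible number of the objects counted by $F_d(n)$, the set $B$ has central size and is exactly the set of entries of the first table. Consequently, the number of collapsing shelves ($d=1$) or collapsing solutions ($d=2$) differs from $F_d(n)$ by a negligible amount.
\end{lemma}
\begin{proof}
By the remarks after \eqref{tangent}, the terms with $t$ not central have a negligible sum. For central $t$ we have $\binom nt=e^{o(n)}$, and the term $t=\lfloor\tau\rfloor$ is at least $e^{-O(L^2)}\Phi^d$. This proves the first statement.

For a base of central size $t$, the proportion of tables missing some element of $B$ is at most $t(1-1/t)^{n(n-t)}=n^{-(1+o(1))n}$. This proves the second statement. The third follows because a collapsing table determines both its set of entries and its element $0$.
\end{proof}

It remains to use \eqref{yb3} to compare the bases of the two tables of a solution.

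\begin{lemma}\label{twobases}
The number of solutions that are not collapsing, but in which both operations are collapsing, is $e^{-(1+o(1))n}\Phi^2$.
\end{lemma}
\begin{proof}
Let $(B,0)$ and $(B^*,0^*)$ be the bases of $\cdot$ and $\circ$ in which $B$ and $B^*$ are the sets of entries. If $B=B^*$ then \eqref{yb3} gives $0=0^*$, and the solution is collapsing. By symmetry, we may therefore assume that there is some $v\in B^*\setminus B$. Up to a negligible error we may also assume that $|B|$ and $|B^*|$ are central, which leaves $e^{o(n)}$ choices for the bases and $v$.

Fix these, and choose two collapsing operations with these bases independently and uniformly at random. For the upper bound, it suffices to show that \eqref{yb3} holds with probability at most $e^{-(1-o(1))n}$. Put $A=[n]\setminus(B\cup B^*)$, and define
\begin{align*}
P&=\{(x,y)\in A^2:y\circ x=v\},\\
G&=\{x\cdot y:(x,y)\in P\},\\
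W&=\{z\circ g:z\in A,\ g\in G\}.
\end{align*}

The size of $P$ is binomial with mean $(1+o(1))nL$. By the Chernoff bound, $|P|<n$ with probability $e^{-\Omega(nL)}$. Given the operation $\circ$, if $|P|\ge n$ then $|G|\le\sqrt n$ with probability at most $2^n(\sqrt n/|B|)^n=e^{-\Omega(nL)}$. Finally, consider the event that some set of at least $\sqrt n$ columns of $\circ$, restricted to the rows in $A$, misses at least $n^{2/3}$ elements of $B^*$. It has probability at most
\[ 4^n\bigl(1-n^{2/3}/|B^*|\bigr)^{\sqrt n|A|}\le4^ne^{-n^{7/6}}. \]
Thus $|W|\ge|B^*|-n^{2/3}=(1-o(1))\tau$, except with probability $e^{-\Omega(nL)}$.

Now condition on everything except row $v$ of the operation $\cdot$. As $v\notin A$, this determines $W$, and also the right-hand side of \eqref{yb3} for all $x,y,z\in A$. So \eqref{yb3} prescribes $v\cdot w$ for each $w\in W$. As $v\notin B$, these entries are independent and uniform on $B$. When $|W|\ge(1-o(1))\tau$, they take the prescribed values with probability at most $|B|^{-|W|}\le e^{-(1-o(1))n}$, since $\tau\ln\tau\sim n$.

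For the lower bound, take $|B|=\lfloor\tau\rfloor$, $B^*=B\cup\{v\}$ and $0^*=0$. Consider the pairs of collapsing operations with these bases for which $v\cdot w=0$ for all $w\in B^*$. Both sides of each of \eqref{yb1}--\eqref{yb3} are $0$, so these are solutions. Their number is
\[ e^{-O(L^2)}\Phi^2|B|^{-|B^*|}=e^{-(1+o(1))n}\Phi^2. \]
In almost all of them, $v$ is an entry of $\circ$ while row $v$ of $\cdot$ is not constant, so the two operations have no common base.
\end{proof}

\begin{lemma}\label{rigid}
The sum of $|\Aut|-1$ over all systems is negligible.
\end{lemma}
\begin{proof}
Let $\mathcal N$ be the family of systems in which some table is not collapsing, or in which the set of entries of the first table does not have central size. By Theorem~\ref{thmsys} and the remarks after \eqref{tangent}, $|\mathcal N|\le n^{-\gamma n}\Phi^d$ for some constant $\gamma\in(0,1)$. So the members of $\mathcal N$ with at most $n^{\gamma n/2}$ automorphisms make a negligible contribution.

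A permutation group of order greater than $n^{\gamma n/2}$ moves more than $\gamma n/2$ points. A random element moves each of them with probability at least $1/2$. Hence some element moves at least $\gamma n/4$ points, and so has at most $(1-\gamma/8)n$ cycles. A table admitting this automorphism is determined by one row from each cycle. Systems with more than $n^{\gamma n/2}$ automorphisms thus contribute at most $(n!)^2n^{d(1-\gamma/8)n^2}$, which is negligible.

Finally, consider a system outside $\mathcal N$ with an automorphism $\phi$ moving $s\ge2$ points. Let $B$ be the set of entries of its first table, and let $b=|B|$. Then $\phi$ preserves $B$, and it permutes without fixed points the $s(n-b)$ cells $(x,y)$ with $x\notin B$ and $\phi(y)\ne y$. The entries in at most half of these cells determine the rest. Choosing the bases and $\phi$ first, we see that the contribution is at most
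\[ (n2^n)^d\,\Phi^d\max_{b\text{ central}}\sum_{s\ge2}n^sb^{-s(n-b)/2}=n^{-(1+o(1))n}\Phi^d. \qedhere \]
\end{proof}

\subsection{Proofs of Theorems \ref{thmY} and \ref{thmS}}

Every solution is a $2$-system. By Theorem~\ref{thmsys} and Lemma~\ref{twobases}, the number of solutions on $[n]$ that are not collapsing is $e^{-(1+o(1))n}\Phi^2$. With Lemma~\ref{collcount}, this proves the statements about $\cY_n$.

Theorem~\ref{thmsys} and Lemma~\ref{collcount} also give the formula for $|\cS_n|$ and the upper bound on the proportion of exceptions. For the lower bound, take a collapsing shelf on $[n-1]$ with a fixed base of size $t=\lfloor\tau\rfloor$, and extend it by $x\cdot n=x$ and $n\cdot x=n$ for all $x$. The result is a shelf with two idempotents, so it is not collapsing. The number of such shelves is
\[ t^{(n-1)(n-1-t)}\ge n^{-2n}e^{-o(n)}F_1(n). \]

The number of isomorphism classes in a family closed under isomorphism is $\frac1{n!}\sum|\Aut|$, where the sum is over the family. By Lemma~\ref{rigid}, for any such family of systems, $n!$ times the number of classes exceeds the size of the family by a negligible amount. The statements about $\cY_n'$ and $\cS_n'$ follow. \qed

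\section{Two consequences}

A typical rack has at least $n/2$ orbits \cite{SF}, each of which is a subrack. Typical shelves and solutions do not split at all. Say that a solution is \emph{decomposable} if its ground set can be partitioned into two or more non-empty sets $Z$ with $r(Z^2)\subseteq Z^2$.

\begin{corollary}
The proportion of decomposable members of each of $\cY_n$, $\cY_n'$, $\cS_n$ and $\cS_n'$ is $n^{-\Omega(n)}$.
\end{corollary}
\begin{proof}
Every non-empty set closed under a collapsing operation contains $0$. Apply Theorem~\ref{thmsys} and Lemma~\ref{rigid}.
\end{proof}

Militaru \cite{Mi} observed that for small orders a large share of solutions are of \emph{Lyubashenko type}: the ground set can be partitioned into subsolutions of the form $r(x,y)=(g(y),f(x))$. At most $n^{2n}$ of these are not decomposable, so their share of all solutions in fact tends to zero faster than exponentially.

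Our description is also precise enough to detect a property whose limiting probability is neither $0$ nor $1$.

\begin{corollary}
The first-order zero--one law fails for finite shelves and for finite solutions, whether or not they are counted up to isomorphism. In each case the sentence
\[ \forall x\,\forall y\,\exists w\quad w\cdot((x\cdot x)\cdot x)=x\cdot y \]
holds with probability tending to $1/e$.
\end{corollary}
\begin{proof}
By Theorems~\ref{thmY} and~\ref{thmS} and Lemmas~\ref{collcount} and~\ref{rigid}, it suffices to consider a uniformly random collapsing operation with a given base $(B,0)$ of central size $t$. With probability $1-o(1)$ its set of entries is $B$, and the sentence then says that column $0$ contains every element of $B$. Up to an event of probability $o(1)$, this says that the $n-t$ independent uniform entries of that column cover $B$.

As $t$ is central, $n-t=t\ln t+o(t)$. By the coupon collector theorem of Erd\H{o}s and R\'enyi \cite{ER}, this many independent uniform choices cover a set of size $t$ with probability tending to $1/e$.
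\end{proof}

Our theorems do not describe the typical members of subclasses that exclude collapsing operations. In particular, they do not determine the number of idempotent shelves, which are to shelves what quandles are to racks.

\end{document}
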